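# Unitary fiber functors and ergodic coactions via Fell absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bichon, De Rijdt and Vaes proved that unitary fiber functors on a compact quantum group correspond to ergodic coactions of full quantum multiplicity. We give a short proof of their theorem in full. The columns of a unitary corepresentation, acting on $L^2(\mathbb G)$, are intertwiners, so a fiber functor can be applied to them. This produces the required algebra directly as an algebra of Hilbert space operators. Its relations, including the orthogonality relations, are the images of those of the quantum group.

## 1. The theorem and what is new

### Definitions

Let $\mathbb G=(A,\Delta)$ be any compact quantum group, with Haar state $h$ and dense Hopf $*$-algebra $\mathcal A$. Let $U^x\in B(H_x)\otimes\mathcal A$, $x\in\widehat{\mathbb G}$, represent the irreducible unitary corepresentations, and let $\epsilon$ be the trivial one. For a word $w=x_1\cdots x_r$, let $U^w$ be the tensor product corepresentation on $H_w=H_{x_1}\otimes\cdots\otimes H_{x_r}$. Write $\operatorname{Mor}(v,w)\subset B(H_v,H_w)$ for the intertwiners. Letters $\epsilon$ are inserted and deleted freely.

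For each $x$, fix $s\in\operatorname{Mor}(\epsilon,x\bar x)$ and $t\in\operatorname{Mor}(\epsilon,\bar xx)$ with
$$
(1\otimes t^*)(s\otimes1)=1_{H_x}=(s^*\otimes 1)(1\otimes t),\qquad s^*s=t^*t=d_x, \tag{1}
$$
where $d_x=d_{\bar x}$ is the quantum dimension.

A *unitary fiber functor* $\varphi$ consists of finite-dimensional Hilbert spaces $H'_x$, with $H'_\epsilon=\mathbb C$, and linear maps $\varphi:\operatorname{Mor}(v,w)\to B(H'_v,H'_w)$ that preserve identities, products, adjoints and tensor products. Here $H'_w=H'_{x_1}\otimes\cdots\otimes H'_{x_r}$.

A *coaction* on a unital C\*-algebra $C$ is a unital $*$-homomorphism $\alpha:C\to C\otimes A$ such that $(\alpha\otimes\iota)\alpha=(\iota\otimes\Delta)\alpha$ and $\alpha(C)(1\otimes A)$ has dense span in $C\otimes A$. It is *ergodic* if its fixed points are the scalars. Its invariant state is then given by $\omega_C(c)1=(\iota\otimes h)\alpha(c)$, and its *spectral subspaces*
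$$
K_x=\{Y\in B(H_x,\mathbb C)\otimes C:(\iota\otimes\alpha)(Y)=Y_{12}U^x_{13}\}
$$
are Hilbert spaces of row vectors, with $\langle Y,Z\rangle1=YZ^*$. The entries of these rows span a dense $*$-subalgebra [Po], the *core*. The coaction is *universal* if $C$ is the enveloping C\*-algebra of the core, and *reduced* if $\omega_C$ is faithful.

Define the antilinear map $T_x:K_x\to K_{\bar x}$ by $T_xY=(t^*\otimes1)(1\otimes Y^*)$, and put $L_x=T_x^*T_x$. The coaction has *full quantum multiplicity* if $\sqrt{\operatorname{Tr}L_x\operatorname{Tr}L_{\bar x}}=d_x$ for all $x$.

**Theorem** ([BDV, Theorem 3.9]). *Let $\varphi$ be a unitary fiber functor on $\mathbb G$.*

**(A)** *There is a unital $*$-algebra $\mathcal B$, with a faithful state $\omega$ and unitaries $X^x\in B(H_x,H'_x)\otimes\mathcal B$, such that*

- (i) $X^y_{13}X^z_{23}(S\otimes1)=(\varphi(S)\otimes1)X^x$ *for all* $S\in\operatorname{Mor}(x,yz)$;
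- (ii) *the matrix entries of the $X^x$ form a linear basis of $\mathcal B$;*
- (iii) $(\iota\otimes\omega)(X^x)=0$ *for* $x\ne\epsilon$.

*These data are unique up to isomorphism.*

**(B)** *There is a unique coaction $\alpha:\mathcal B\to\mathcal B\otimes\mathcal A$ with $(\iota\otimes\alpha)(X^x)=X^x_{12}U^x_{13}$ for all $x$.*

**(C)** *The state $\omega$ is invariant. The coaction extends uniquely to the C\*-algebra $B_r$ generated by $\mathcal B$ in the GNS representation of $\omega$, and to the enveloping C\*-algebra $B_u$. The extensions are reduced and universal, respectively. Both are ergodic and of full quantum multiplicity.*

**(D)** *Every reduced or universal ergodic coaction of full quantum multiplicity arises in this way from a unitary fiber functor.*

### Previous proofs

The difficulty is the existence statement in (A). Ulbrich [U] proved the analogue for Hopf algebras, and Bichon [Bi] gave a version for $*$-Galois extensions. After [BDV], the construction was extended to all ergodic coactions by Pinzari and Roberts [PR2] and by De Commer and Yamashita [DY], and to arbitrary coactions by Neshveyev [N]. The most economical treatments I know are [NT, §2.3] and [N, §2].

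The proofs of the C\*-statement follow the pattern of Woronowicz's Tannaka–Krein reconstruction. One starts with the vector space $\bigoplus_x B(H_x,H'_x)^*$, or an equivalent model, and defines a product and an involution by formulas. One then verifies that the product is associative and that the involution is well defined, involutive and antimultiplicative. Further computations give unitarity of the $X^x$ and positivity of $\omega$. A Hilbert space representation comes last.

### What is new

We obtain $X^x$ by **applying $\varphi$ to the columns of $U^x$**. No product or involution has to be constructed, since they are composition and adjoint of operators. The functional $\omega$ is a vector state. Unitarity, relation (i) and the orthogonality relations hold for $X^x$ because they hold for $U^x$. The only computation needed to set this up is the one-line Fell absorption identity (3).

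The ingredients have precedents. Evaluating a fiber functor on the regular comodule is familiar from the algebraic theory [U]. Absorbing objects are used in [PR1, MR] to construct multiplicative unitaries. For dimension-preserving functors, a cocycle-twisted regular representation appears in [BDV, §4], following Landstad and Wassermann. To my knowledge, the proof of (A) in Section 2 is new.

Sections 3 and 4 prove the remaining assertions along standard lines. No result of [BDV] and no reconstruction theorem is used. Besides (1) and the density of the core, we need only two facts of Peter–Weyl theory [W].

**Schur orthogonality.** In suitable orthonormal bases $(e_l)$ of the spaces $H_x$, the entries $u^x_{kl}$ of $U^x$ satisfy
$$
h\big(u^x_{kl}(u^y_{mn})^*\big)=\delta_{xy}\delta_{km}\delta_{ln}\,q^x_l,\qquad q^x_l>0. \tag{2}
$$

**The regular corepresentation.** In Sweedler notation, the formula $V^*(a\otimes1)=a_{(2)}\otimes a_{(1)}$, $a\in\mathcal A$, defines a unitary corepresentation $V$ on the GNS space $L^2(\mathbb G)\supset\mathcal A$ of $h$. The coefficient spaces of the $U^x$ are mutually orthogonal, finite-dimensional invariant subspaces, and their sum is $\mathcal A$.

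## 2. Existence

### Step 1. Apply $\varphi$ entrywise

Decompose each coefficient space into irreducibles for $V$. This gives an algebraic orthogonal direct sum
$$
\mathcal A=\bigoplus_{i\in I}H_{y_i},\qquad V=\bigoplus_{i\in I}U^{y_i},
$$
with a distinguished summand $H_{y_0}=\mathbb C1$, where $y_0=\epsilon$. Form the corresponding algebraic orthogonal direct sum
$$
D=\bigoplus_{i\in I}H'_{y_i}.
$$
Let $\mathcal H$ be its completion, and let $\omega$ be the vector state on $B(\mathcal H)$ given by $\Omega=1\in H'_{y_0}=\mathbb C$.

Call a linear map $T:\mathcal A\otimes H_v\to\mathcal A\otimes H_w$ *admissible* if its blocks satisfy $T_{ij}\in\operatorname{Mor}(y_jv,y_iw)$, with finitely many nonzero blocks in each row and each column. For such $T$, define
$$
\Phi(T)=\big(\varphi(T_{ij})\big)_{i,j}:D\otimes H'_v\to D\otimes H'_w .
$$
Products of these block matrices involve only finite sums. So admissible maps are closed under linear combinations, products and adjoints, and $\Phi$ preserves these operations. Likewise $\Phi(T\otimes1)=\Phi(T)\otimes1$, and $\Phi(1\otimes S)=1\otimes\varphi(S)$ for $S\in\operatorname{Mor}(v,w)$.

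### Step 2. The columns of $U^x$ are admissible

Let the $l$-th column of $U^x$ act by left multiplication:
$$
U^x_l:\mathcal A\to\mathcal A\otimes H_x,\qquad U^x_l\,a=\sum_k u^x_{kl}a\otimes e_k .
$$
Since $\Delta(u^x_{kl})=\sum_m u^x_{km}\otimes u^x_{ml}$, we have
$$
V_{13}^*(U^x_l\otimes1)(a\otimes1)=\sum_{k,m}u^x_{ml}a_{(2)}\otimes e_k\otimes u^x_{km}a_{(1)}=U^x_{23}(U^x_l\otimes1)V^*(a\otimes1). \tag{3}
$$
Thus $U^x_l$ intertwines $V$ with $V_{13}U^x_{23}$, and its blocks lie in $\operatorname{Mor}(y_j,y_ix)$.

Both $U^x_l$ and its adjoint $a\otimes e_k\mapsto(u^x_{kl})^*a$ preserve the algebraic direct sums. The summands are finite-dimensional, so each column and each row has finitely many nonzero blocks. Hence $U^x_l$ is admissible, and we define
$$
X^x_l=\Phi(U^x_l):D\to D\otimes H'_x .
$$

### Step 3. Transport the relations

Let $S\in\operatorname{Mor}(x,yz)$ and write $Se_n=\sum_{l,m}S_{lm,n}\,e_l\otimes e_m$. In terms of columns, the unitarity of $U^x$, the intertwining property of $S$, and (2) read respectively
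$$
(U^x_l)^*U^x_n=\delta_{ln}1,\qquad \sum_lU^x_l(U^x_l)^*=1, \tag{4}
$$
$$
\sum_{l,m}S_{lm,n}\,(U^y_l\otimes1)U^z_m=(1\otimes S)U^x_n, \tag{5}
$$
$$
\big(U^x_l(U^y_n)^*\big)_{00}=\delta_{xy}\delta_{ln}\,q^x_l\,1 . \tag{6}
$$
For (6), note that the $(0,0)$ block is the map $H_y\to H_x$ whose $(k,m)$ entry is $h(u^x_{kl}(u^y_{mn})^*)$.

By Step 1, **the same identities hold for the $X^x_l$**, with $1\otimes\varphi(S)$ in place of $1\otimes S$. The scalars $S_{lm,n}$ and $q^x_l$ do not change.

In particular $X^x_l$ is isometric, so it extends to $\mathcal H$. Choose an orthonormal basis $(f_k)$ of $H'_x$ and write $X^x_l\xi=\sum_k b^x_{kl}\xi\otimes f_k$ with $b^x_{kl}\in B(\mathcal H)$. Put
$$
X^x=(b^x_{kl})_{k,l}\in B(H_x,H'_x)\otimes B(\mathcal H).
$$
Then $X^\epsilon=1$. The transported (4) says that $X^x$ is unitary, the transported (5) is (i), and the transported (6) is
$$
\omega\big(b^x_{kl}(b^y_{mn})^*\big)=\delta_{xy}\delta_{km}\delta_{ln}\,q^x_l . \tag{7}
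$$

Let $\mathcal B_x$ be the span of the $b^x_{kl}$, and let $\mathcal B=\sum_x\mathcal B_x$. By (7), the $b^x_{kl}$ are linearly independent and $\omega(bb^*)>0$ for $0\neq b\in\mathcal B$. This gives (ii) and faithfulness. Taking $y=\epsilon$ in (7) gives (iii).

### Step 4. $\mathcal B$ is a $*$-subalgebra of $B(\mathcal H)$

Choose finitely many $S_j\in\operatorname{Mor}(x_j,yz)$ with $\sum_jS_jS_j^*=1$. By (i),
$$
X^y_{13}X^z_{23}=\sum_j(\varphi(S_j)\otimes1)X^{x_j}(S_j^*\otimes1), \tag{8}
$$
so $\mathcal B$ is closed under products.

Relation (i) for $S=s$, together with unitarity, gives
$$
(X^x)^*_{13}(\varphi(s)\otimes1)=X^{\bar x}_{23}(s\otimes1).
$$
Applying $\varphi$ to (1) shows that the vectors $(1\otimes\zeta^*)\varphi(s)$, $\zeta\in H'_{\bar x}$, span $H'_x$. Hence
$$
\mathcal B_x^*\subset\mathcal B_{\bar x}. \tag{9}
$$
This proves existence in (A). ∎

## 3. Uniqueness and the coaction

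**Lemma 1.** *Let $\mathcal C$ be a unital $*$-algebra, and let $Z^x\in B(H_x,H'_x)\otimes\mathcal C$ be unitaries satisfying* (i). *Then the linear map $\pi:\mathcal B\to\mathcal C$ defined by $(\iota\otimes\pi)(X^x)=Z^x$ is a unital $*$-homomorphism.*

*Proof.* By (i), the unitary $Z^\epsilon$ is idempotent, so $\pi(1)=1$. Formula (8) holds for both families, so $\pi$ is multiplicative. Therefore $\iota\otimes\pi$ sends the inverse $(X^x)^*$ of $X^x$ to the inverse $(Z^x)^*$ of $Z^x$. ∎

**Uniqueness in (A).** Given a second solution, the map $\pi$ is bijective by (ii) and preserves the states by (iii). ∎

**Proof of (B).** The unitaries $X^x_{12}U^x_{13}$ satisfy (i), because for $S\in\operatorname{Mor}(x,yz)$,
$$
X^y_{13}U^y_{14}X^z_{23}U^z_{24}(S\otimes1\otimes1)=X^y_{13}X^z_{23}(S\otimes1\otimes1)U^x_{13}=(\varphi(S)\otimes1\otimes1)X^x_{12}U^x_{13}.
$$
Lemma 1 gives the $*$-homomorphism $\alpha$, and it is unique by (ii). Coassociativity and the counit law are immediate from $\alpha(b^x_{kl})=\sum_mb^x_{km}\otimes u^x_{ml}$. ∎

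## 4. Completions and the converse

We first restate full quantum multiplicity. The criterion and its projection argument are those of [BDV, §2].

**Lemma 2.** *An ergodic coaction has full quantum multiplicity if and only if each $K_x$ has a finite orthonormal basis whose members are the rows of a unitary matrix.*

*Proof.* Let $Y_1,\dots,Y_n\in K_x$ be orthonormal, and let $Z$ be the matrix with these rows. Then $ZZ^*=1$, so $P=Z^*Z$ is a projection, and
$$
\sum_k\|T_xY_k\|^2\,1=(t^*\otimes1)(1\otimes P)(t\otimes1)\le d_x1 .
$$
By (1), $Y_k^*=(1\otimes T_xY_k)(s\otimes1)$, so $1\le d_x\|T_xY_k\|^2$. Hence $n\le d_x^2$, and we may take the $Y_k$ to be a basis.

The display then says that $\operatorname{Tr}L_x\le d_x$, with equality exactly when $(1\otimes(1-P))(t\otimes1)=0$. By (1), this means $P=1$. Applying this to both $x$ and $\bar x$ proves the lemma. ∎

### Proof of (C)

Checking on the basis, using (iii), we get
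$$
(\omega\otimes\iota)\alpha(b)=\omega(b)1,\qquad(\iota\otimes h)\alpha(b)=\omega(b)1. \tag{10}
$$
In particular $\omega$ is invariant. Also $\alpha(\mathcal B)(1\otimes\mathcal A)$ spans $\mathcal B\otimes\mathcal A$, because $(\iota\otimes\alpha)(X^x)(U^x_{13})^*=X^x_{12}$.

*Extension.* The GNS representation of $\omega$ is the restriction of $\mathcal B$ to $\mathcal H_0=\overline{\mathcal B\Omega}$. It is injective since $\omega$ is faithful on $\mathcal B$. Entries of a unitary matrix have norm at most $1$ in every representation. So $B_u$ exists and contains $\mathcal B$, and $\alpha$ extends to $B_u$ by universality.

For $B_r$, represent $A$ faithfully and unitally on a Hilbert space $N$. The formula
$$
R(b\Omega\otimes\zeta)=\alpha(b)(\Omega\otimes\zeta)
$$
defines an isometry of $\mathcal H_0\otimes N$ by (10), and $R$ is onto by the spanning property. Since $\alpha(b)=R(b\otimes1)R^*$, the map $\alpha$ extends to $B_r$.

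By density, both extensions are unique, are coactions, and satisfy (10). The second identity in (10) shows that they are ergodic.

*Spectral subspaces.* In either completion, the rows of $X^x$ are orthonormal elements of $K_x$. For $Y\in K_x$, the entries of $Y(X^x)^*$ are fixed by $\alpha$, hence scalar. So $Y=\big(Y(X^x)^*\big)X^x$ is a linear combination of these rows. Lemma 2 now gives full quantum multiplicity. We also see that the core is $\mathcal B$, so the coaction on $B_u$ is universal.

*Faithfulness on $B_r$.* By (9), $\mathcal B_x^*\mathcal B_y\subset\mathcal B_{\bar x}\mathcal B_{\bar y}^*$, and by (7), $\omega$ vanishes on this set unless $x=y$. So for $c\in\mathcal B$, the functional $\omega(c^*\,\cdot\,)$ vanishes on all but finitely many of the $b^y_{kl}$. By (7) it therefore equals $\omega(\,\cdot\,\tilde c)$ for some $\tilde c\in\mathcal B$, first on $\mathcal B$ and then on $B_r$ by continuity.

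If $a\in B_r$ and $\omega(aa^*)=0$, the Cauchy–Schwarz inequality gives
$$
\langle ab\Omega,c\Omega\rangle=\omega(c^*ab)=\omega(ab\tilde c)=0\qquad(b,c\in\mathcal B).
$$
Hence $a=0$, and the coaction on $B_r$ is reduced. ∎

### Proof of (D)

We argue as in [BDV]. Let $\alpha_C$ be an ergodic coaction of full quantum multiplicity on $C$. By Lemma 2, there are unitaries $Z^x\in B(H_x,H'_x)\otimes C$ whose rows form a basis of $K_x$, where $H'_x=\mathbb C^{\dim K_x}$. We take $Z^\epsilon=1$.

For a word $w=x_1\cdots x_r$, put $Z^w=Z^{x_1}_{1,r+1}\cdots Z^{x_r}_{r,r+1}$. This is a unitary satisfying $(\iota\otimes\alpha_C)(Z^w)=Z^w_{12}U^w_{13}$. For $S\in\operatorname{Mor}(v,w)$, the entries of $Z^w(S\otimes1)(Z^v)^*$ are therefore fixed, hence scalar. So there is a unique operator $\varphi(S)$ with
$$
Z^w(S\otimes1)=(\varphi(S)\otimes1)Z^v .
$$
These relations are stable under linear combinations, products, adjoints and tensor products, and $\varphi(1)=1$. Thus $\varphi$ is a unitary fiber functor, and the $Z^x$ satisfy (i).

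Let $\mathcal B$ be the algebra associated with $\varphi$. Lemma 1 gives an equivariant $*$-homomorphism $\pi$ from $\mathcal B$ onto the core of $C$. By equivariance and (10), $\omega_C\pi=\omega$, so $\pi$ is injective.

If $\alpha_C$ is universal, $\pi$ extends to an isomorphism $B_u\cong C$. If $\alpha_C$ is reduced, the GNS representation of $\omega_C$ is faithful, and on the dense core it is the GNS representation of $\omega$. So $\pi$ extends to an isomorphism $B_r\cong C$. In both cases the extension is equivariant by continuity. This completes the proof of the theorem. ∎

## 5. Large multiplicity

The proof of (C) shows that $x$ has multiplicity $\dim K_x=\dim H'_x$. For completeness, we recall how this gives the examples in the title of [BDV]. This deduction is standard.

**Corollary** ([BDV]). *Let $q$ be real with $0<|q|\le1$, and let $n$ be an integer with $2\le n\le d:=|q+q^{-1}|$. If $q>0$, assume that $n$ is even. Then $SU_q(2)$ has an ergodic coaction of full quantum multiplicity in which the two-dimensional fundamental corepresentation $U$ has multiplicity $n$.*

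*Proof.* Put $\sigma=-\operatorname{sgn}q$. The invariant vector $\tau=|q|^{-1/2}(e_1\otimes e_2-q\,e_2\otimes e_1)$ satisfies
$$
\tau^*\tau=d,\qquad(\tau^*\otimes1)(1\otimes\tau)=\sigma1. \tag{11}
$$
The intertwiners between tensor powers of $U$ are spanned by the Temperley–Lieb diagrams, that is, by products of maps $1\otimes\tau\otimes1$ and their adjoints [Ba].

Choose $r>0$ with $r^2+r^{-2}=d-n+2$, and put
$$
\tau'=r\,f_1\otimes f_2+\sigma r^{-1}f_2\otimes f_1+\rho\ \in\ \mathbb C^n\otimes\mathbb C^n .
$$
Here $\rho=\sum_{k=3}^nf_k\otimes f_k$ if $\sigma=1$, and $\rho=\sum_{k=2}^{n/2}(f_{2k-1}\otimes f_{2k}-f_{2k}\otimes f_{2k-1})$ if $\sigma=-1$. Then $\tau'$ also satisfies (11).

We claim that $\varphi(E(\tau))=E(\tau')$ is well defined on linear combinations $E$ of diagrams. Bending inputs into outputs is invertible by (11), so we may assume that $E$ has no inputs. Then $E^*E$ is a combination of closed diagrams, whose values are determined by (11). Hence $\|E(\tau')\|=\|E(\tau)\|$, which proves the claim.

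Realize each irreducible $x$ as the range of an invariant projection $p_x$ in a tensor power of $U$, and let $H'_x$ be the range of $\varphi(p_x)$. Restricting $\varphi$ gives a unitary fiber functor with $H'_U=\mathbb C^n$, and the theorem applies. ∎
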